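\documentclass[letterpaper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\setlist[enumerate]{label=(\alph*),leftmargin=2.2em}
\newcommand{\DO}{\Delta(\Omega)}
\newcommand{\Acts}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Scrutiny and Subjective Hindsight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A privately informed agent chooses from a menu and is later compared with the option that looks best to an evaluator. I axiomatize her preference over menus when the cost of this comparison may be nonlinear, hindsight may be imperfect, and the analyst observes neither party's information. The model contains the scrutiny model of Cheung and Wang (2026), in which choice is never distorted, and the regret theory of Quiggin (1994), in which it is. The cost is uniquely identified. Static menu preference also identifies the entire two-stage information process, including the agent's private forecast of what the evaluator will learn, and so does stochastic choice alone. The only exception is a cost that is additively separable and polynomial, and for that case I determine exactly what is identified. Under strictly convex regret, choice is undistorted only if the evaluator learns nothing that the agent did not know.
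\end{abstract}

\section{Introduction}

People who expect to be second-guessed change what they do. A physician who foresees a malpractice review may pass over the treatment she thinks best for one that cannot look too bad afterward. How far she goes depends on the review she expects. An autopsy may settle which treatment was right, whereas a chart review leaves the matter in doubt, and she may have a private sense of which is coming.

\citet[henceforth CW]{CW} give an axiomatic model of such scrutiny. Their decision maker (DM) pays $K$ times the gap between her payoff and the best payoff her menu offered in the realized state. This explains why she may want fewer options, but it leaves out much of the physician's problem. The cost is linear, so it never changes what she chooses from a menu. The evaluator always learns the state. And menu preference cannot separate $K$ from the DM's information. The first of these features is shared with the regret model of \citet{Sarver}. It divides both papers from classical regret theory \citep{Bell,LS,Quiggin}, whose departures from expected utility all come from nonlinearity.

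This paper asks the general question: What does scrutiny imply for behavior when it can distort choice, and what does that behavior reveal about the agent and her evaluator?

I make one addition to CW's setting. Options may depend on a \emph{public roulette}, which has known odds, is spun after the choice, and is seen by the evaluator. The usual independence axiom mixes menus through lotteries that are still unresolved at the time of evaluation. Such mixing shrinks every hindsight gap, and this is what forces the cost to be linear. Mixing through the roulette changes the probability of each gap and leaves its size alone. Independence is then compatible with a cost of any shape.

The representation has two main ingredients. The first is a cost $R(t,m)$, which the DM bears when the evaluator assesses her option at $t$ and the best available option at $m$. The second describes information. The evaluator will hold some posterior $q$ about the state. The DM's private signal gives her a \emph{forecast} $\nu$, a distribution of $q$, and the forecast is itself drawn from a distribution $\Lambda$. With $U(f,q)$ denoting expected utility, a menu of acts that do not involve the roulette is worth
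\[
V(A)=\int\max_{f\in A}\int\Big[U(f,q)-R\Big(U(f,q),\max_{g\in A}U(g,q)\Big)\Big]\,\nu(dq)\,\Lambda(d\nu).
\]
CW's model is the case in which $R(t,m)=K(m-t)$ and $q$ always reveals the state.

\medskip
\noindent\textbf{Example 1.} A physician regards two patient types as equally likely, and her cost is $R(t,m)=2(m-t)^2$. Three treatments have the following utilities.
\begin{center}
\begin{tabular}{lccc}
\toprule
& Type 1 & Type 2 & Mean\\
\midrule
Moderate treatment $f_1$ & $0.6$ & $0.3$ & $0.45$\\
Standard treatment $f_2$ & $0.3$ & $0.7$ & $0.50$\\
Aggressive treatment $g$ & $0.9$ & $0$ & $0.45$\\
\bottomrule
\end{tabular}
\end{center}
Suppose the review will reveal the type. In the menu $\{f_1,f_2\}$ the net values are $0.29$ and $0.41$, and she chooses $f_2$. In $\{f_1,f_2,g\}$ they are $0.20$, $0.14$ and $-0.04$. An option she would never use has pushed her to a worse treatment. Now suppose the review will only move the probability of type 1 to $3/4$ or $1/4$. The three values become approximately $0.38$, $0.42$ and $0.31$, and she returns to $f_2$. Her belief about the patient is the same throughout, so her choice reveals what she expects someone else to learn later. \qed

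\medskip
Section~\ref{sec:char} contains the two main results. Theorem~\ref{thm:rep} characterizes the representation by six axioms, none of which refers to the information of either party. Theorem~\ref{thm:unique} describes exactly what menu preference identifies. The cost $R$ is always unique, and it can be measured with bets on a fair coin. The process $\Lambda$ is unique unless $R(t,m)=h(m)-h(t)$ for a polynomial $h$. In particular, it is unique for every nonlinear function of the gap $m-t$. In the polynomial case, only finitely many moments of the forecast matter for choice.

Section~\ref{sec:choice} shows that stochastic choice alone identifies $\Lambda$ under the same condition. Section~\ref{sec:app} characterizes linear cost, perfect hindsight and the absence of private information by one axiom each. This locates the earlier models inside the general one and point identifies CW's parameters from menu preference. That section also shows that, under strictly convex regret, lighter penalties cannot eliminate defensive choice, whereas blind review can.

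\subsection{Related Literature}

The menu-choice approach goes back to \citet{Kreps} and \citet{DLR}. \citet{DLST} use it to identify private information about an objective state, and their model is the case $R=0$ here. \citet{Sarver} axiomatizes linear regret about a subjective state that is learned after the choice. \citet{Wang} builds on that model to study information avoidance, with information structures as objects of choice. CW is the closest paper. I take from it the question, the timing, and the conservatism axiom, which I adapt to imperfect hindsight.

Nonlinear regret has been axiomatized from other primitives. \citet{Sugden} uses preferences indexed by the feasible set. \citet{Quiggin} shows that if statewise dominated alternatives are irrelevant, then only the best attainable outcome can matter; one step of Lemma~\ref{lem:objective} is a version of his argument. \citet{Hayashi} and \citet{Stoye} study choice functions that aggregate statewise utility shortfalls. \citet{Lanzani} obtains binary regret theory from an independence axiom on joint distributions of outcomes, and \citet{KIS} apply the expected-utility axioms to joint distributions of a decision and all potential outcomes. The public roulette carries the idea of these last two papers over to menus. None of the papers in this group elicits private information or imperfect hindsight.

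\citet{Takeoka} identifies a subjective two-stage information process from menus of menus, and \citet{DLST} identify a subjective filtration from dated menus. In both, later information is detected because the DM can act on it. Here she acts once, before the second signal arrives. The identification proofs combine the test-act method of \citet{Lu}, with ties handled as in CW, and a spanning lemma. One case of that lemma uses the smoothing argument of \citet{Leshno}.

Section~\ref{sec:model} sets out the model, Sections~\ref{sec:char}--\ref{sec:app} give the results, and Section~\ref{sec:conc} discusses their limits. The proofs are in the appendices.

\section{Model}\label{sec:model}

\noindent\textbf{Acts and menus.} The state space $\Omega$ and the prize set $Z$ are finite, each with at least two elements. For a compact metric space $Y$, $\Delta(Y)$ is the set of Borel probability measures with the weak$^*$ topology. Lotteries are elements of $X:=\Delta(Z)$, and acts are elements of $\Acts:=X^\Omega$. The roulette draws $s$ uniformly from $[0,1)$.

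An \emph{option} is a step function $a:[0,1)\to\Acts$, constant on each of finitely many intervals $[s,s')$. A \emph{menu} is a nonempty finite set of options. Its \emph{slice} at $s$ is the set $A(s):=\{a(s):a\in A\}$. A lottery is identified with a constant act, an act with a constant option, and an option with a singleton menu. A menu is \emph{plain} if its options do not depend on $s$; these are the finite menus of CW. An option or menu is \emph{objective} if it takes values in $X$, so that the state is irrelevant. For $x,y\in X$, the \emph{coin menu} $[x,y]$ consists of the option paying $x$ on $[0,\frac12)$ and $y$ on $[\frac12,1)$, and the option paying the reverse.

The primitive is a binary relation $\succsim$ on menus. Two menus are \emph{equivalent} if their options can be matched so as to have the same joint distribution. Since the labels on the roulette have no meaning, equivalent menus are assumed throughout to be indifferent.

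For $\alpha\in(0,1)$, the option $\alpha a\oplus(1-\alpha)b$ equals $a(s/\alpha)$ when $s<\alpha$ and $b((s-\alpha)/(1-\alpha))$ otherwise. The \emph{public mixture} of two menus is
\[
\alpha A\oplus(1-\alpha)B:=\{\alpha a\oplus(1-\alpha)b:a\in A,\ b\in B\}.
\]
The DM picks an option from each menu, and the roulette decides which pick counts. Up to equivalence, the order and grouping of mixtures do not matter.

\medskip
\noindent\textbf{Belief and information.} A \emph{forecast} is a distribution $\nu\in\Delta(\DO)$ of the evaluator's posterior. An \emph{information process} is a distribution $\Lambda\in\Delta(\Delta(\DO))$ of forecasts. The mean of $\nu$ is the DM's own posterior $p$, and $\mu$ denotes the distribution of $p$ under $\Lambda$. The average forecast $\bar\nu:=\int\nu\,\Lambda(d\nu)$ is the unconditional distribution of the evaluator's posterior. Every $\Lambda$ describes a Bayesian environment in which the evaluator knows at least as much about the state as the DM did: draw $\nu$ from $\Lambda$, then $q$ from $\nu$, then $\omega$ from $q$. The evaluator may be an outsider or the DM's later self.

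\subsection{Scrutiny}

Events occur in the following order.
\begin{enumerate}[label=\arabic*.]
\item The DM selects a menu $A$.
\item She receives a forecast $\nu$ and picks $a\in A$.
\item The evaluator sees the roulette and forms a posterior $q$.
\item The evaluator compares $a(s)$ with the best act in $A(s)$ according to $q$.
\end{enumerate}
Given $u:X\to\mathbb R$, write $U(f,q):=\sum_\omega q(\omega)u(f(\omega))$. For a finite set $Y$ of acts, write $\sigma_Y(q):=\max_{f\in Y}U(f,q)$. It is convenient to work with the net payoff $Q(t,m):=t-R(t,m)$. Define
\begin{align}
W_A(a,q)&:=\int_0^1Q\big(U(a(s),q),\sigma_{A(s)}(q)\big)\,ds,\notag\\
V(A)&:=\int\max_{a\in A}\left(\int W_A(a,q)\,\nu(dq)\right)\Lambda(d\nu).\label{eq:V}
\end{align}
An option that attains the maximum is \emph{optimal at} $\nu$.

\begin{definition}
A \textbf{subjective scrutiny representation} of $\succsim$ is a triple $(u,Q,\Lambda)$ such that \eqref{eq:V} represents $\succsim$, where $u$ is affine with $u(X)=[0,1]$; $Q$ is continuous on $\{(t,m):0\le t\le m\le1\}$, strictly increasing in $t$, and satisfies $Q(m,m)=m$; and $\Lambda$ is an information process.
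\end{definition}

If $u(x)=m\ge t=u(y)$, then for every $\Lambda$,
\begin{equation}\label{eq:coin}
V([x,y])=\tfrac12m+\tfrac12Q(t,m)=\tfrac12(m+t)-\tfrac12R(t,m).
\end{equation}
Thus $R(t,m)$ is twice the utility the DM would give up to avoid having to call the coin. The definition leaves the sign of $R$ free. By \eqref{eq:coin}, $R\ge0$ if and only if $\frac12x+\frac12y\succsim[x,y]$ for all $x,y$.

\section{Characterization}\label{sec:char}

\subsection{Axioms}

The first three axioms are familiar. An $n\times k$ \emph{table} consists of acts $(f_{ij})$ and a probability vector $(\lambda_j)$. It describes the menu whose $i$th option equals $f_{ij}$ on the $j$th of $k$ consecutive intervals with lengths $\lambda_1,\dots,\lambda_k$.

\begin{axiom}[Weak Order]
$\succsim$ is a weak order, and $x\succ y$ for some $x,y\in X$.
\end{axiom}

\begin{axiom}[Continuity]
For all $n$, $k$ and $B$, the $n\times k$ tables whose menu $A$ satisfies $A\succsim B$ form a closed set, and so do those with $B\succsim A$.
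\end{axiom}

\begin{axiom}[Independence]
For all $A,B,C$ and $\alpha\in(0,1)$, $A\succsim B$ if and only if $\alpha A\oplus(1-\alpha)C\succsim\alpha B\oplus(1-\alpha)C$.
\end{axiom}

The next axiom concerns menus for which information about the state is useless.

\begin{axiom}[Objective Risk]\
\begin{enumerate}
\item Every objective option $a$ is indifferent to the lottery $\int_0^1a(s)\,ds$.
\item If $A$ and $B$ are objective, $A(s)=B(s)$ for all $s$, and $A\succsim B$, then $A\succsim A\cup B$.
\end{enumerate}
\end{axiom}

By (a), the roulette is an ordinary lottery when nothing is forgone. Clause (b) is a restricted form of the condition that \citet{Kreps} uses to describe an agent who knows what she will choose.

Domination needs some terminology. The \emph{profile} of $a\in A$ is the distribution of the pair $(a(s),A(s))$. It records what $a$ pays together with what could have been had. A menu is \emph{symmetric} if all its options have the same profile. Singletons and coin menus are examples. An option $g$ is a \emph{copy} of $a\in A$ if $g(s)\in A(s)$ for all $s$ and $(g(s),A(s))$ is distributed according to the profile of $a$. Finally, for a belief $q$, let $A^q$ be the objective menu obtained from $A$ by replacing each act $f$ with the lottery $\sum_\omega q(\omega)f(\omega)$.

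\begin{axiom}[Domination]\
\begin{enumerate}
\item If $S$ is symmetric and $S^q\succsim A^q$ for every $q\in\DO$, then $S\succsim A$.
\item Let $a\in A$. If $a(s)(\omega)\succsim g(s)(\omega)$ for all $s$ and $\omega$, or if $g$ is a copy of $a$, then $A\sim A\cup\{g\}$.
\item For lotteries $x\succsim y\succ z$, $[x,y]\succ[x,z]$.
\end{enumerate}
\end{axiom}

The three clauses parallel those of CW's axiom of the same name. Clause (a) is monotonicity. A symmetric menu leaves nothing of substance to decide. If it is at least as good as $A$ at every belief, even when the choice from $A$ can be tailored to that belief, then it is at least as good as $A$. Clause (b) says that dominated options are useless, and so are copies, because the roulette cannot be predicted. Clause (c) says that a better losing payoff is strictly preferred.

\begin{axiom}[Conservatism]
Suppose that for every $s$ and $q$ there is $a\in A$ with $a^q(s)\succsim g^q(s)$. Then $A\cup\{g\}\succsim A$.
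\end{axiom}

CW require that an option be welcome if it beats the menu in no \emph{state}. Under imperfect hindsight that is too strong, since a safe option may look best to an evaluator who remains uncertain. The present axiom requires it only of an option that beats the menu at no \emph{belief}.

\subsection{Representation Theorem}

\begin{theorem}\label{thm:rep}
A relation $\succsim$ satisfies Weak Order, Continuity, Independence, Objective Risk, Domination and Conservatism if and only if it has a subjective scrutiny representation.
\end{theorem}

The proof is in Appendix~\ref{app:rep}. The additive representation on which CW rely is unavailable, because \eqref{eq:V} is not linear in the support function of a menu. The proof works instead with sets of profiles, on which public mixtures act linearly. It first obtains $Q$ from objective menus. Each forecast then assigns a value to each menu. The main step, Lemma~\ref{lem:key}, shows that if every forecast ranks $A$ above $B$, so does the DM. The difficulty is that $A$ and $B$ may set different benchmarks and may both offer real choices, so neither Conservatism nor Domination compares them. I encode their difference in a third menu, which Domination (a) compares with a symmetric one. The process $\Lambda$ then comes from the Riesz representation theorem.

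\subsection{Uniqueness of the Representation}

How much of $\Lambda$ can be recovered depends on a single property of the cost.

\begin{definition}
If $R(t,m)=h(m)-h(t)$ for a polynomial $h$, the \textbf{degree} of $Q$ is the degree of $t\mapsto t+h(t)$. Otherwise the degree is $\infty$.
\end{definition}

The degree is at least one, since $Q$ is strictly increasing in $t$. For finite $d$, let $M_d(\Lambda)$ be the joint distribution under $\Lambda$ of the moments of $\nu$ up to order $d$, that is, of the integrals $\int\prod_\omega q(\omega)^{k_\omega}\nu(dq)$ with $\sum_\omega k_\omega\le d$. Thus $M_1(\Lambda)$ amounts to $\mu$. Let $M_\infty(\Lambda):=\Lambda$.

\begin{theorem}\label{thm:unique}
Let $(u,Q,\Lambda)$ represent $\succsim$, and let $d$ be the degree of $Q$. Another triple $(u',Q',\Lambda')$ represents $\succsim$ if and only if
\begin{enumerate}
\item $u'=u$ and $Q'=Q$;
\item $M_d(\Lambda')=M_d(\Lambda)$; and
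\item $\bar\nu'=\bar\nu$ or $R\equiv0$.
\end{enumerate}
In particular, the representation is unique when $d=\infty$.
\end{theorem}

The proof is in Appendix~\ref{app:unique}. For every finite $d$ some processes cannot be told apart. Take distinct forecasts $\nu_1,\nu_2$ with the same moments up to order $d$. A DM who receives each with probability $\frac12$ behaves like one who always receives $\frac12\nu_1+\frac12\nu_2$.

Finite degree is exceptional, however. Consider the classical specification $R(t,m)=r(m-t)$. If it can be written as $h(m)-h(t)$, then $r$ is additive and continuous, hence linear. So \emph{every nonlinear regret function $r$ yields a unique representation}. The reason is that curvature makes the marginal value of the DM's own payoff depend on the benchmark. By adding options that raise the benchmark only at certain beliefs, the analyst can make her ranking of two other options turn on the probability she assigns to those beliefs.

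The roulette cannot be dispensed with. Suppose hindsight is perfect. The value of a plain menu is then its value under full information minus the expectation of $m-Q(t,m)$ at the optimal choice, and that loss is zero when the DM knows the state. Multiply the loss by $\kappa>1$ and let her learn the state in advance with probability $1-1/\kappa$. No plain menu changes in value. CW's failure of identification therefore persists on their domain for every shape of cost.

\section{Stochastic Choice and Identification}\label{sec:choice}

An analyst who does not see the forecast sees random choice. A triple $(u,Q,\Lambda)$ \emph{generates} a family $\rho=(\rho_A)$, with $\rho_A\in\Delta(A)$, if
\[
\rho_A(a)=\int\tau_A(a\mid\nu)\,\Lambda(d\nu)
\]
for measurable kernels $\tau_A(\cdot\mid\nu)$ supported on the options optimal at $\nu$. Ties may be broken differently in different menus.

\begin{theorem}\label{thm:choice}
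Let $d$ be the degree of $Q$. The triples $(u,Q,\Lambda)$ and $(u',Q',\Lambda')$ generate a common $\rho$ if and only if $u'=u$, $M_d(\Lambda')=M_d(\Lambda)$, and there is $\kappa>0$ with
\[
m-Q'(t,m)=\kappa\,[m-Q(t,m)]\quad\text{for all }t\le m.
\]
\end{theorem}

The proof is in Appendix~\ref{app:choice}. For $d=1$, choice reveals the DM's own information and nothing about scrutiny, as in CW. For $d=\infty$, choice reveals all of $\Lambda$ and the cost up to the single number $\kappa$, which the value of one coin menu then fixes. For every $d$, Theorems~\ref{thm:unique} and~\ref{thm:choice} together show that menu preference determines subsequent choice, apart from ties.

\section{Applications}\label{sec:app}

\subsection{Linear Scrutiny and Classical Regret}

The first application isolates the behavioral content of the assumptions made in earlier models. Write $\alpha A+(1-\alpha)x$ for the menu of options $s\mapsto\alpha a(s)+(1-\alpha)x$, $a\in A$. This is the conventional mixture, whose outcome the evaluator does not see.

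\begin{proposition}\label{prop:linear}
Let $(u,Q,\Lambda)$ represent $\succsim$. The following are equivalent.
\begin{enumerate}
\item $R(t,m)=K(m-t)$ for some $K>-1$.
\item For all $A,B$, $x\in X$ and $\alpha\in(0,1)$, $A\succsim B$ if and only if $\alpha A+(1-\alpha)x\succsim\alpha B+(1-\alpha)x$.
\item In every menu and at every forecast, each optimal option maximizes $\int_0^1U(a(s),p)\,ds$, where $p$ is the mean of the forecast.
\end{enumerate}
\end{proposition}

So conventional independence is equivalent to undistorted choice. Next, say that $\succsim$ satisfies \emph{statewise conservatism}, which is CW's axiom, if $A\cup\{g\}\succsim A$ whenever for all $s$ and $\omega$ some $a\in A$ has $a(s)(\omega)\succsim g(s)(\omega)$. Say that hindsight is \emph{perfect} if $\bar\nu$ is concentrated on degenerate beliefs.

\begin{proposition}\label{prop:cases}
Let $(u,Q,\Lambda)$ represent $\succsim$.
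\begin{enumerate}
\item If $R$ is positive somewhere, statewise conservatism holds if and only if hindsight is perfect.
\item Objective Risk (b) holds for all menus, objective or not, if and only if $\succsim$ has a representation in which $\Lambda$ is a point mass.
\end{enumerate}
\end{proposition}

Both proofs are in Appendix~\ref{app:props}. Theorem~\ref{thm:rep} and part (a) give a menu-choice foundation for the regret theory of \citet{Quiggin}, extended to private information. Adding conventional independence gives CW's functional on plain menus, and both $K$ and $\mu$ are now unique. Part (b) gives a nonlinear counterpart of the model of \citet{Sarver}, with uncertain beliefs in place of uncertain tastes.

\subsection{Lighter Penalties and Blind Review}

A regulator concerned about defensive medicine can scale down the penalty. Alternatively, it can require blind review, in which the evaluator uses exactly the evidence the physician had. Blind review makes every forecast a point mass. Under linear scrutiny neither policy changes the treatment chosen at a given posterior. Under convex scrutiny they differ.

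\begin{proposition}\label{prop:blind}
Let $R(t,m)=r(m-t)$, where $r$ is increasing, strictly convex and continuously differentiable, with $r(0)=0$. Let $\nu$ have mean $p$. If $\nu$ is a point mass, every optimal act in every plain menu maximizes $U(\cdot,p)$. Otherwise there is a plain menu of three acts whose unique optimal act has the strictly lowest $U(\cdot,p)$.
\end{proposition}

The proof is in Appendix~\ref{app:props}. Any positive multiple of $r$ satisfies the same hypotheses. Hence no reduction of the penalty short of immunity removes defensive choice from all menus, while blind review does so at any level of the penalty.

\section{Conclusion}\label{sec:conc}

Menu-based scrutiny and classical regret theory are cases of one model, which can be axiomatized once menus are mixed in view of the evaluator. The nonlinearity that lets scrutiny distort choice also makes choice informative: outside the separable polynomial case, one-shot decisions reveal a two-stage information process.

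Three restrictions remain. Information is exogenous. What the evaluator learns does not depend on the option chosen, as it would if only that option's outcome were observed. And the evaluator knows at least as much about the state as the DM did. The results here do not cover models that relax these restrictions.

\appendix

\section{Preliminaries}

Given $u$ with $u(X)=[0,1]$, fix lotteries $x_0,x_1$ with utilities $0,1$, and put $x_t:=tx_1+(1-t)x_0$. Every affine $\ell:\DO\to[0,1]$ equals $U(f,\cdot)$ for some act $f$. Write $\ip\nu g:=\int g\,d\nu$.

A \emph{slot} is a pair $(f,Y)$ with $Y\subset\Acts$ finite and $f\in Y$. A \emph{profile} is any finitely supported probability measure $P$ on slots. Its \emph{base} is the marginal distribution of $Y$. It is \emph{full} if $P(f,Y)>0$ whenever $f\in Y$ and the base gives $Y$ positive probability. Mixtures of full profiles are full. Let $\Pi(A)$ be the set of profiles of the options in $A$. They share a base, and
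\begin{equation}\label{eq:mix}
\Pi(\alpha A\oplus(1-\alpha)B)=\alpha\Pi(A)+(1-\alpha)\Pi(B).
\end{equation}

\begin{lemma}\label{lem:realize}
Let $P$ be a full profile, and let $Y(\cdot)$ be a set-valued step function distributed according to its base. There is a symmetric menu with slices $Y(\cdot)$ and profile $P$. Consequently, every nonempty finite set of full profiles with a common base equals $\Pi(A)$ for some menu $A$.
\end{lemma}

\begin{proof}
Choose $n$ with $P(f\mid Y)\ge1/n$ on the support of $P$. Regard each interval on which $Y(\cdot)$ takes a constant value $Y$ as a circle, with length normalized to one. Divide it into half-open arcs of lengths $P(f\mid Y)$, $f\in Y$, and let $a_0$ equal $f$ on the arc for $f$. Let $a_k$ be $a_0$ rotated by $k/n$ on every circle, for $k=0,\dots,n-1$. Each pair $(a_k(s),Y(s))$ has distribution $P$. Each arc contains one of any $n$ equally spaced points, so $\{a_0(s),\dots,a_{n-1}(s)\}=Y(s)$. For the last claim, build these menus on a common $Y(\cdot)$ and take their union.
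\end{proof}

Given $u$ and $Q$, define, for a finitely supported signed measure $\xi$ on slots and a menu $A$,
\[
\varphi_\xi(q):=\sum_{(f,Y)}\xi(f,Y)\,Q\big(U(f,q),\sigma_Y(q)\big),
\qquad
\Phi_A(\nu):=\max_{P\in\Pi(A)}\ip\nu{\varphi_P}.
\]
Both functions are continuous, and \eqref{eq:V} reads $V(A)=\int\Phi_A\,d\Lambda$. By \eqref{eq:mix}, the map $A\mapsto\Phi_A$ is \emph{affine}, meaning that it takes public mixtures to the corresponding averages.

\section{Proof of Theorem~\ref{thm:rep}}\label{app:rep}

Lemmas~\ref{lem:V}--\ref{lem:key} assume the six axioms.

\begin{lemma}\label{lem:V}
There is a unique affine $u$ with $u(X)=[0,1]$ that represents $\succsim$ on $X$, and a unique affine representation $V$ of $\succsim$ that extends $u$. For all $n$ and $k$, $V$ is continuous on $n\times k$ tables.
\end{lemma}

\begin{proof}
By Objective Risk (a), $\alpha x\oplus(1-\alpha)y\sim\alpha x+(1-\alpha)y$. So $\succsim$ satisfies the von Neumann--Morgenstern axioms on $X$, which gives $u$.

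Put $A_\varepsilon:=\varepsilon A\oplus(1-\varepsilon)x_{1/2}$. By Continuity, $x_1\succ A_\varepsilon\succ x_0$ for all small $\varepsilon>0$. Continuity and the connectedness of $[0,1]$ then give a unique $t$ with $A_\varepsilon\sim x_t$. Define $V(A)$ by
\[
\varepsilon V(A)+\tfrac12(1-\varepsilon)=t.
\]
Every affine representation extending $u$ must satisfy this equation, so there is at most one. The definition does not depend on $\varepsilon$: for $\delta\in(0,1)$, the menu $A_{\delta\varepsilon}$ is equivalent to $\delta A_\varepsilon\oplus(1-\delta)x_{1/2}$, which by Independence is indifferent to $x_{\delta t+(1-\delta)/2}$. Clearly $V$ extends $u$. Taking a common $\varepsilon$ for two menus and using Independence shows that $V$ represents $\succsim$.

Suppose $A_\varepsilon\sim x_t$ and $B_\varepsilon\sim x_{t'}$. The menu $(\alpha A\oplus(1-\alpha)B)_\varepsilon$ is equivalent to $\alpha A_\varepsilon\oplus(1-\alpha)B_\varepsilon$, which is indifferent to $x_{\alpha t+(1-\alpha)t'}$. Hence $V$ is affine. Finally, if tables $A^j$ of fixed size converge to $A$, then $A^j_\varepsilon$ converges to $A_\varepsilon$. By Continuity, $A^j_\varepsilon$ eventually lies between $x_{t-\eta}$ and $x_{t+\eta}$, for any small $\eta>0$. So $V(A^j)\to V(A)$.
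\end{proof}

\begin{lemma}\label{lem:profiles}
If $\Pi(A)\supseteq\Pi(B)$, then $V(A)\ge V(B)$.
\end{lemma}

\begin{proof}
The slices of $A$ and $B$ have the same distribution. By cutting $[0,1)$ into finitely many intervals and permuting them, we may replace $B$ with an equivalent menu such that $B(s)=A(s)$ for all $s$. Every option of $B$ is now a copy of an option of $A$, and adding it to $A$ changes no slice. Repeated use of Domination (b) gives $A\sim A\cup B$. Every option of $A$ satisfies $a(s)\in B(s)$ for all $s$, so repeated use of Conservatism gives $A\cup B\succsim B$.
\end{proof}

For a full profile $P$, let $v(P)$ be the value of a symmetric menu with profile $P$. It is well defined by Lemmas~\ref{lem:realize} and~\ref{lem:profiles}, and it is affine in $P$ by \eqref{eq:mix}.

\begin{lemma}\label{lem:objective}
There is a function $Q$, with the properties in Definition 1, such that every objective menu satisfies
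\[
V(A)=\max_{a\in A}\int_0^1Q\Big(u(a(s)),\max_{b\in A}u(b(s))\Big)\,ds.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a value for each slot.} Let $\bar P_Y$ be uniform on the slots $(f,Y)$, $f\in Y$. Given an objective menu $A$ with base $\beta$, put $\bar P:=\sum_Y\beta(Y)\bar P_Y$. The profiles $\frac12P+\frac12\bar P$, for $P\in\Pi(A)$, are full and have base $\beta$. Realize them by symmetric menus with common slices. By Objective Risk (b) and Lemma~\ref{lem:profiles}, the union of these menus is worth the largest of their values. The union has the same profiles as the equal mixture of $A$ with a symmetric menu of profile $\bar P$. Therefore
\begin{equation}\label{eq:max}
\tfrac12V(A)+\tfrac12v(\bar P)=\max_{P\in\Pi(A)}v\big(\tfrac12P+\tfrac12\bar P\big).
\end{equation}
For finite $Y\subset X$ and $x\in Y$, define $w(x,Y):=2v(\frac12\delta_{(x,Y)}+\frac12\bar P_Y)-v(\bar P_Y)$, where $\delta$ denotes a point mass. Since
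\[
\tfrac12P+\tfrac12\bar P=\sum_{(x,Y)}P(x,Y)\big[\tfrac12\delta_{(x,Y)}+\tfrac12\bar P_Y\big]
\]
and $v$ is affine, \eqref{eq:max} becomes
\begin{equation}\label{eq:w}
V(A)=\max_{P\in\Pi(A)}\int w\,dP.
\end{equation}

\emph{Step 2: only the best outcome in a slice matters.} Let $y^*$ maximize $u$ on $Y$, and take $x,x'\in Y$ with $u(x)\le u(x')$. Split $[0,1)$ into $n\ge2$ equal intervals $I_k$. Let $A_n$ consist of the options $a_k$ that pay $y^*$ on $I_k$ and $x'$ elsewhere. Its slices are $\{x',y^*\}$. For each $k$ and each $y\in Y$, add the option that pays $y$ on $I_k$ and $x$ elsewhere. It is dominated by $a_k$, so the value does not change, but the slices become $Y$. Apply \eqref{eq:w} to both menus and let $n\to\infty$:
\[
w(x',\{x',y^*\})=\max\{w(x',Y),w(x,Y)\}.
\]
The case $x=x'$ gives $w(x',Y)=w(x',\{x',y^*\})$. So $w(x',Y)$ is unchanged when $Y$ is enlarged by lotteries no better than $y^*$. The general case then gives $w(x,Y)\le w(x',Y)$. Suppose two slots $(x,Y)$ and $(x',Y')$ have $u(x)=u(x')$ and $\max u(Y)=\max u(Y')$. Enlarging both sets to $Y\cup Y'$ shows that they have the same value. Hence $w(x,Y)=Q(u(x),\max u(Y))$ for some function $Q$.

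\emph{Step 3: properties of $Q$.} Singletons give $Q(m,m)=m$. Coin menus then give $Q(t,m)=2V([x_m,x_t])-m$. This is continuous by Lemma~\ref{lem:V} and strictly increasing in $t$ by Domination (c).
\end{proof}

In particular, for every menu $A$ and belief $q$,
\begin{equation}\label{eq:replica}
V(A^q)=\max_{P\in\Pi(A)}\varphi_P(q).
\end{equation}

\begin{lemma}\label{lem:key}
If $\Phi_A(\nu)\ge\Phi_B(\nu)$ for every forecast $\nu$, then $V(A)\ge V(B)$.
\end{lemma}

\begin{proof}
Fix $P\in\Pi(B)$. There is a profile $T(P)$ in the convex hull of $\Pi(A)$ with $\varphi_{T(P)}\ge\varphi_P$ on $\DO$. Otherwise the compact convex set $\{\varphi_{P'}-\varphi_P:P'\in\operatorname{co}\Pi(A)\}$ could be strictly separated from the closed cone of nonnegative functions in $C(\DO)$. After normalization, the separating functional would be a probability measure $\nu$ with $\Phi_A(\nu)<\ip\nu{\varphi_P}\le\Phi_B(\nu)$.

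Write the weights of each convex combination $T(P)$ as a partition of $[0,1)$ into intervals. Let $\gamma_1,\dots,\gamma_k$ be the lengths of the cells of the common refinement. By \eqref{eq:mix}, the menu $A':=\gamma_1A\oplus\dots\oplus\gamma_kA$ has every $T(P)$ among its profiles. Also $V(A')=V(A)$.

Let $P_0$ be a full profile whose base gives positive probability to every slice of $A$ and of $B$, and let $S$ be a symmetric menu with profile $P_0$. For small $\varepsilon>0$, the measures
\[
P_0+\varepsilon\,[P-T(P)],\qquad P\in\Pi(B),
\]
are full profiles. They have a common base, because the profiles $P$ share one base and the profiles $T(P)$ share another. By Lemma~\ref{lem:realize} they form $\Pi(E)$ for some menu $E$. Since $\varphi_P\le\varphi_{T(P)}$, equation \eqref{eq:replica} gives $S^q\succsim E^q$ for all $q$. Domination (a) yields $V(S)\ge V(E)$.

Put $\theta:=1/(1+\varepsilon)$, so that $\theta\varepsilon=1-\theta$. For each $P\in\Pi(B)$,
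\[
\theta\big(P_0+\varepsilon[P-T(P)]\big)+(1-\theta)T(P)=\theta P_0+(1-\theta)P.
\]
Thus $\Pi(\theta E\oplus(1-\theta)A')\supseteq\Pi(\theta S\oplus(1-\theta)B)$, and Lemma~\ref{lem:profiles} gives
\[
\theta V(E)+(1-\theta)V(A)\ge\theta V(S)+(1-\theta)V(B).
\]
Together with $V(S)\ge V(E)$, this implies $V(A)\ge V(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
\emph{Sufficiency of the axioms.} The functions $\Phi_A$ form a convex subset of $C(\Delta(\DO))$ that contains $\Phi_{x_0}=0$ and $\Phi_{x_1}=1$. Their linear span is therefore $\{c(\Phi_A-\Phi_B):c>0\}$. Suppose $\sum_ic_i(\Phi_{A_i}-\Phi_{B_i})\ge0$ with all $c_i>0$. Mixing the $A_i$, and likewise the $B_i$, with weights proportional to $c_i$ and applying Lemma~\ref{lem:key} gives $\sum_ic_i[V(A_i)-V(B_i)]\ge0$. It follows that
\[
L\big(c(\Phi_A-\Phi_B)\big):=c\,[V(A)-V(B)]
\]
is a well-defined positive linear functional on the span. It has $L(1)=1$, and so it has norm one. By the Hahn--Banach theorem it extends to $C(\Delta(\DO))$ with norm one. By the Riesz theorem the extension is a signed measure $\Lambda$ with total variation one and total mass one, that is, a probability measure. Then $V(A)=L(\Phi_A-\Phi_{x_0})=\int\Phi_A\,d\Lambda$.

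\emph{Necessity of the axioms.} The function \eqref{eq:V} is nonconstant on $X$, affine, and continuous on tables because $Q$ is uniformly continuous. This gives the first three axioms. On objective menus it reduces to the formula in Lemma~\ref{lem:objective}, which gives Objective Risk, Domination (c) and \eqref{eq:replica}. Suppose $S$ is symmetric with profile $P_0$ and $S^q\succsim A^q$ for all $q$. Then $\varphi_{P_0}\ge\varphi_P$ for all $P\in\Pi(A)$, so $\Phi_S\ge\Phi_A$. This is Domination (a). In Domination (b) and in Conservatism, the added option leaves every $\sigma_{A(s)}$ unchanged. The existing options keep their values, so $V$ weakly rises. In Domination (b), the added option is moreover worth no more than $a$ at any $q$, so $V$ is unchanged.
\end{proof}

\section{Other Omitted Proofs}

\subsection{Proof of Theorem~\ref{thm:unique}}\label{app:unique}

I use the Cram\'er--Wold theorem in the following form: a finite signed Borel measure on $\mathbb R^n$ that vanishes on all closed half-spaces is zero. (All its one-dimensional projections vanish, and hence so does its Fourier transform.)

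\begin{lemma}\label{lem:halfspace}
Let $h$ be continuous and nonconstant on $[b,1]$, where $0\le b<1$. Let $\zeta$ be a finite signed measure on $\DO$ with $\int h(\max\{c,\ell\})\,d\zeta=0$ for all $c\in[b,1]$ and all affine $\ell:\DO\to[0,1]$. Then $\zeta=0$.
\end{lemma}

\begin{proof}
Choose a compact interval $J\subset(b,1)$ on which $h$ is nonconstant. For each $n$, choose a closed subinterval of $J$ of length at most $1/n$ on which $h$ is nonconstant. Let $c_n<c_n'$ be points at which $h$ attains its two extreme values on that subinterval. Fix any affine function $L$ on $\DO$, and choose $\varepsilon>0$ so that $c+\varepsilon L$ takes values in $[0,1]$ for all $c\in J$. Put $\ell_n:=c_n+\varepsilon L$ and
\[
k_n:=\frac{h(\max\{c_n',\ell_n\})-h(\max\{c_n,\ell_n\})}{h(c_n')-h(c_n)}.
\]
Then $\int k_n\,d\zeta=0$. The function $k_n$ equals $1$ where $L\le0$ and equals $0$ where $\varepsilon L\ge1/n$. It lies in $[0,1]$ everywhere, by the choice of $c_n$ and $c_n'$. Dominated convergence gives $\zeta(\{L\le0\})=0$. As $L$ was arbitrary, $\zeta=0$.
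\end{proof}

Call a finitely supported signed measure $\xi$ on slots \emph{balanced} if $\sum_{f\in Y}\xi(f,Y)=0$ for every $Y$. Every balanced $\xi$ is a positive multiple of $P-P'$ for two full profiles with a common base: take $P'$ full with $\operatorname{supp}\xi\subseteq\operatorname{supp}P'$, and $P:=P'+\varepsilon\xi$ with $\varepsilon>0$ small. Let
\[
G:=\{\varphi_\xi:\xi\text{ is balanced}\}.
\]
This is a linear subspace of $C(\DO)$. It contains the constants, since $\xi=\delta_{(x_1,Y)}-\delta_{(x_0,Y)}$ with $Y=\{x_0,x_1\}$ gives $\varphi_\xi=1-Q(0,1)>0$.

\begin{lemma}\label{lem:span}
Let $d$ be the degree of $Q$. If $d<\infty$, then $G$ is the space of polynomials on $\DO$ of degree at most $d$. If $d=\infty$, then $G$ is dense in $C(\DO)$. In both cases, if $\ip\nu g$ has the same distribution under $\Lambda$ and $\Lambda'$ for each $g\in G$, then $M_d(\Lambda)=M_d(\Lambda')$.
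\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, a function lies in the closure of $G$ if it is annihilated by every finite signed measure that annihilates $G$. Let $\zeta$ be such a measure.

\emph{Case 1: for some $t<t'$, the function $m\mapsto Q(t',m)-Q(t,m)$ is nonconstant on $[t',1]$.} Call this function $k$. Here $R$ is not of the form $h(m)-h(t)$, so $d=\infty$. Given $c\in[t',1]$ and $\ell=U(f,\cdot)$, take $Y=\{x_t,x_{t'},x_c,f\}$ and $\xi=\delta_{(x_{t'},Y)}-\delta_{(x_t,Y)}$. Then $\varphi_\xi=k(\max\{c,\ell\})$ belongs to $G$. By Lemma~\ref{lem:halfspace}, $\zeta=0$, so $G$ is dense.

\emph{Case 2: all these functions are constant.} Put $\psi(t):=Q(t,1)$. Taking $t'=m$ gives $Q(t,m)=m+\psi(t)-\psi(m)$, that is, $R(t,m)=h(m)-h(t)$ with $h(t)=\psi(t)-t$. So $d$ is the degree of $\psi$ if $\psi$ is a polynomial, and $d=\infty$ otherwise. For balanced $\xi$ the terms in $m$ cancel. Hence $G$ is spanned by the constants and the functions $\psi\circ\ell$, with $\ell:\DO\to[0,1]$ affine. If $d<\infty$, these are polynomials of degree at most $d$.

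Fix an affine $L$ and an integer $0\le j\le d$. The continuous function $\psi$ is not a polynomial of degree less than $j$, so its $j$th distributional derivative is nonzero. That is, $\int\chi^{(j)}\psi\ne0$ for some smooth $\chi$ with compact support in $(0,1)$. For all $\varepsilon$ near zero, a change of variable gives
\[
0=\int\chi(\theta)\int\psi(\theta+\varepsilon L)\,d\zeta\,d\theta
=\int\!\!\int_0^1\chi\big(\theta-\varepsilon L(q)\big)\psi(\theta)\,d\theta\,\zeta(dq).
\]
Differentiating $j$ times at $\varepsilon=0$ yields $(\int\chi^{(j)}\psi)(\int L^j\,d\zeta)=0$. So $L^j$ lies in the closure of $G$. The $j$th powers of affine functions span the polynomials of degree at most $j$. This proves the claim about $G$ for $d<\infty$, and the Stone--Weierstrass theorem completes it for $d=\infty$.

For the last statement, equality of distributions passes to uniform limits of $g$. By the Cram\'er--Wold theorem, $(\ip\nu{g_1},\dots,\ip\nu{g_n})$ then has the same distribution under $\Lambda$ and $\Lambda'$ for all $g_1,\dots,g_n$ in the closure of $G$. If $d<\infty$, take the $g_i$ to be the monomials. If $d=\infty$, these vectors generate the Borel $\sigma$-algebra of $\Delta(\DO)$, so $\Lambda=\Lambda'$.
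\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
When $d<\infty$, write $R(t,m)=h(m)-h(t)$ and $\psi(t)=t+h(t)$. Then
\begin{equation}\label{eq:sep}
V(A)=\int\max_{a\in A}\Big\langle\nu,\int_0^1\psi\big(U(a(s),\cdot)\big)\,ds\Big\rangle\,\Lambda(d\nu)-\int_0^1\ip{\bar\nu}{h\circ\sigma_{A(s)}}\,ds.
\end{equation}
The first term depends on $\Lambda$ only through $M_d(\Lambda)$. The second depends on it only through $\bar\nu$, and not at all if $R\equiv0$. This proves the ``if'' part, which is immediate for $d=\infty$.

Conversely, suppose both triples represent $\succsim$. By Lemma~\ref{lem:V}, $u'=u$ and the two value functions coincide. By \eqref{eq:coin}, $Q'=Q$. Given $g\in G$, choose full profiles $P,P'$ with a common base and $\varepsilon>0$ such that $\varphi_P-\varphi_{P'}=\varepsilon g$. Choose menus with $\Pi(A)=\{P,P'\}$ and $\Pi(S)=\{P'\}$. Then
\[
V(A)-V(S)=\varepsilon\int\max\{\ip\nu g,0\}\,\Lambda(d\nu),
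\]
and the same holds for $\Lambda'$. Since $G$ contains the constants, $\max\{\ip\nu g-c,0\}$ has the same expectation under $\Lambda$ and $\Lambda'$ for every real $c$. The right derivative of this expectation in $c$ is minus the probability that $\ip\nu g>c$. So $\ip\nu g$ has the same distribution under both, and Lemma~\ref{lem:span} gives (b).

If $d=\infty$, (c) follows from (b). Suppose $d<\infty$ and $R\not\equiv0$, so that $h$ is nonconstant. Apply \eqref{eq:sep} to the plain menus $\{x_c,f\}$. By (b), the first terms agree, so $\bar\nu-\bar\nu'$ annihilates every $h(\max\{c,\ell\})$. Lemma~\ref{lem:halfspace} gives $\bar\nu'=\bar\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:choice}}\label{app:choice}

\begin{proof}
Suppose the three conditions hold. Each difference $W_A(a,\cdot)-W_A(b,\cdot)$ lies in $G$, and it is multiplied by $\kappa$ when $Q'$ replaces $Q$. So the two triples have the same optimal options at each $\nu$. If $d<\infty$, these depend only on the moments of $\nu$ up to order $d$. With uniform tie-breaking the triples generate the same $\rho$.

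For the converse, I use the following fact. If $\lambda,\lambda'$ are nonzero linear functionals on a vector space and $\lambda(\xi)>0$ implies $\lambda'(\xi)\ge0$, then $\lambda'=\kappa\lambda$ for some $\kappa>0$. Indeed, if $\lambda(\xi)=0$, perturbing $\pm\xi$ in a direction where $\lambda>0$ shows that $\lambda'(\xi)=0$.

\emph{Step 1.} If $u(x)>u(y)$, then $x$ is chosen from $\{x,y\}$ with probability one, so $u'(x)\ge u'(y)$. The fact and the normalization give $u'=u$.

\emph{Step 2.} Let $\xi$ be balanced and supported on slots with $Y\subset X$. Then $\varphi_\xi$ and its counterpart $\varphi'_\xi$ under $Q'$ are constants. Write $\xi$ as a positive multiple of $P-P'$, and take a menu with profiles $\{P,P'\}$. If $\varphi_\xi>0$, an option with profile $P$ is chosen with probability one, so $\varphi'_\xi\ge0$. By the fact, there is $\kappa>0$ with $\varphi'_\xi=\kappa\varphi_\xi$ for all such $\xi$. Taking $\xi=\delta_{(x_m,Y)}-\delta_{(x_t,Y)}$ with $Y=\{x_t,x_m\}$ gives $m-Q'(t,m)=\kappa[m-Q(t,m)]$. It follows that $\varphi'_\xi=\kappa\varphi_\xi$ for every balanced $\xi$.

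\emph{Step 3.} Fix a nonconstant $g\in G$ and a real $c$. Write $g-c$ as a positive multiple of $\varphi_P-\varphi_{P'}$, and take a menu with profiles $\{P,P'\}$. The probability that the chosen option has profile $P$ lies between $\Lambda\{\ip\nu g>c\}$ and $\Lambda\{\ip\nu g\ge c\}$. By Step 2, it also lies between the corresponding probabilities under $\Lambda'$. The two distribution functions of $\ip\nu g$ therefore agree at all their common continuity points, and hence everywhere. Lemma~\ref{lem:span} gives $M_d(\Lambda')=M_d(\Lambda)$.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:linear}--\ref{prop:blind}}\label{app:props}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Under (a), $Q(t,m)=(1+K)t-Km$. This gives (c), and it gives
\begin{equation}\label{eq:sealed}
V(\alpha A+(1-\alpha)x_z)=\alpha V(A)+(1-\alpha)z,
\end{equation}
and likewise for any lottery of utility $z$. So (b) holds.

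Assume (b). Choose $\varepsilon$ and $t$ with $A_\varepsilon\sim x_t$ as in Lemma~\ref{lem:V}. Then $\alpha A_\varepsilon+(1-\alpha)x_z\sim x_{\alpha t+(1-\alpha)z}$. The left side is the public mixture
\[
\varepsilon\,[\alpha A+(1-\alpha)x_z]\oplus(1-\varepsilon)\,x_{\alpha/2+(1-\alpha)z}.
\]
Taking values and substituting $t=\varepsilon V(A)+\frac12(1-\varepsilon)$ gives \eqref{eq:sealed}. Now let $0<m-t<1$. The coin menu $[x_m,x_t]$ equals $\alpha[x_1,x_0]+(1-\alpha)x_z$ with $\alpha=m-t$ and $z=t/(1-\alpha)$. By \eqref{eq:coin} and \eqref{eq:sealed}, $Q(t,m)=t+(m-t)Q(0,1)$. This identity is trivial when $m-t$ is $0$ or $1$. So (a) holds with $K=-Q(0,1)$, and $K>-1$ because $Q(0,1)<Q(1,1)=1$.

Assume (c). The argument of Step 2 in Appendix~\ref{app:choice}, with $Q'(t,m)=t$, gives $m-t=\kappa[m-Q(t,m)]$ for some $\kappa>0$. This is (a) with $K=1/\kappa-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cases}]
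(a) Under perfect hindsight, $\Lambda$-almost every forecast is concentrated on degenerate beliefs. A statewise dominated option does not change the benchmark at those beliefs, so adding it weakly raises $V$.

Conversely, fix $t$ such that $Q(t,\cdot)$ falls below $t$ somewhere, and let $m$ be its smallest minimizer on $[t,1]$. Then $m>t$, and $Q(t,m')>Q(t,m)$ for all $m'\in[t,m)$. Let the act $e_\omega$ pay $x_m$ in state $\omega$ and $x_t$ otherwise. Split $[0,1)$ into $n\ge2$ equal intervals $I_k$. Let $A_n$ contain, for each $k$ and $\omega$, the option paying $e_\omega$ on $I_k$ and $x_t$ elsewhere. Obtain $B_n$ by adding, for each $k$, the option paying $x_m$ on $I_k$ and $x_t$ elsewhere. Statewise conservatism gives $B_n\succsim A_n$. As $n\to\infty$,
\[
V(A_n)\to\int Q\Big(t,\ t+(m-t)\max_\omega q(\omega)\Big)\,\bar\nu(dq),\qquad V(B_n)\to Q(t,m).
\]
The integrand equals $Q(t,m)$ at degenerate beliefs and exceeds it at all others. So $\bar\nu$ is concentrated on degenerate beliefs.

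(b) If $\Lambda$ is a point mass, then $V(A\cup B)=\max\{V(A),V(B)\}$ whenever $A$ and $B$ have the same slices. Conversely, if Objective Risk (b) holds for all menus, the derivation of \eqref{eq:max} applies to every $A$. Since $v(P)=\ip{\bar\nu}{\varphi_P}$, it yields $V(A)=\Phi_A(\bar\nu)$. So the point mass at $\bar\nu$ gives a representation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blind}]
If $\nu=\delta_p$, the DM maximizes $Q(U(f,p),\sigma_A(p))$, which is strictly increasing in $U(f,p)$.

Otherwise, choose $\omega$ such that $D(q):=\frac14[q(\omega)-p(\omega)]$ is not $\nu$-almost surely zero. Its positive and negative parts satisfy $\ip\nu{D^+}=\ip\nu{D^-}>0$. For $\lambda\in[0,1]$, let $f_\lambda$ be an act with $U(f_\lambda,\cdot)=\frac12+\lambda D$. All these acts have expected utility $\frac12$ at $p$. In the menu $\{f_0,f_1,f_\lambda\}$ the benchmark is $\frac12+D^+$, so the expected cost of $f_\lambda$ is
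\[
C(\lambda)=\big\langle\nu,\ r\big((1-\lambda)D^+\big)+r(\lambda D^-)\big\rangle.
\]
Using $\ip\nu{D^+}=\ip\nu{D^-}$ and the strict convexity of $r$,
\[
C'(0)=\ip\nu{[r'(0)-r'(D^+)]D^+}<0,\qquad C'(1)=\ip\nu{[r'(D^-)-r'(0)]D^-}>0.
\]
So $C(\lambda)<\min\{C(0),C(1)\}$ for some $\lambda\in(0,1)$. Lower the utility of this $f_\lambda$ by a small constant in every state. The benchmark is unchanged and the act remains uniquely optimal, but its expected utility is now strictly below that of $f_0$ and $f_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bell(1982)]{Bell}
Bell, David E. 1982. ``Regret in Decision Making under Uncertainty.'' \emph{Operations Research} 30(5): 961--981.

\bibitem[Cheung and Wang(2026)]{CW}
Cheung, Paul H.Y., and Zichang Wang. 2026. ``Scrutiny and Conservatism.'' arXiv:2608.28866.

\bibitem[Dekel et al.(2001)]{DLR}
Dekel, Eddie, Barton L. Lipman, and Aldo Rustichini. 2001. ``Representing Preferences with a Unique Subjective State Space.'' \emph{Econometrica} 69(4): 891--934.

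\bibitem[Dillenberger et al.(2014)]{DLST}
Dillenberger, David, Juan Sebasti\'an Lleras, Philipp Sadowski, and Norio Takeoka. 2014. ``A Theory of Subjective Learning.'' \emph{Journal of Economic Theory} 153: 287--312.

\bibitem[Hayashi(2008)]{Hayashi}
Hayashi, Takashi. 2008. ``Regret Aversion and Opportunity Dependence.'' \emph{Journal of Economic Theory} 139(1): 242--268.

\bibitem[Koch et al.(2026)]{KIS}
Koch, Benedikt, Kosuke Imai, and Tomasz Strzalecki. 2026. ``An Axiomatic Foundation for Decisions with Counterfactual Utility.'' arXiv:2605.05521.

\bibitem[Kreps(1979)]{Kreps}
Kreps, David M. 1979. ``A Representation Theorem for `Preference for Flexibility'.'' \emph{Econometrica} 47(3): 565--577.

\bibitem[Lanzani(2022)]{Lanzani}
Lanzani, Giacomo. 2022. ``Correlation Made Simple: Applications to Salience and Regret Theory.'' \emph{Quarterly Journal of Economics} 137(2): 959--987.

\bibitem[Leshno et al.(1993)]{Leshno}
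Leshno, Moshe, Vladimir Ya. Lin, Allan Pinkus, and Shimon Schocken. 1993. ``Multilayer Feedforward Networks with a Nonpolynomial Activation Function Can Approximate Any Function.'' \emph{Neural Networks} 6(6): 861--867.

\bibitem[Loomes and Sugden(1982)]{LS}
Loomes, Graham, and Robert Sugden. 1982. ``Regret Theory: An Alternative Theory of Rational Choice under Uncertainty.'' \emph{Economic Journal} 92(368): 805--824.

\bibitem[Lu(2016)]{Lu}
Lu, Jay. 2016. ``Random Choice and Private Information.'' \emph{Econometrica} 84(6): 1983--2027.

\bibitem[Quiggin(1994)]{Quiggin}
Quiggin, John. 1994. ``Regret Theory with General Choice Sets.'' \emph{Journal of Risk and Uncertainty} 8(2): 153--165.

\bibitem[Sarver(2008)]{Sarver}
Sarver, Todd. 2008. ``Anticipating Regret: Why Fewer Options May Be Better.'' \emph{Econometrica} 76(2): 263--305.

\bibitem[Stoye(2011)]{Stoye}
Stoye, J\"org. 2011. ``Axioms for Minimax Regret Choice Correspondences.'' \emph{Journal of Economic Theory} 146(6): 2226--2251.

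\bibitem[Sugden(1993)]{Sugden}
Sugden, Robert. 1993. ``An Axiomatic Foundation for Regret Theory.'' \emph{Journal of Economic Theory} 60(1): 159--180.

\bibitem[Takeoka(2007)]{Takeoka}
Takeoka, Norio. 2007. ``Subjective Probability over a Subjective Decision Tree.'' \emph{Journal of Economic Theory} 136(1): 536--571.

\bibitem[Wang(2023)]{Wang}
Wang, Zichang. 2023. ``Regret and Information Avoidance.'' Working paper, Duke University.

\end{thebibliography}
\end{document}
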